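# Optimal Depth of CNOT and Clifford Circuits on Sparse Architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the worst-case depth of ancilla-free CNOT and Clifford circuits on every connected coupling graph of bounded degeneracy. This includes all trees and all planar graphs. On $n$ qubits the depth is $\Theta(n^2/\rho)$, where the *throughput* $\rho$ is estimated by a greedy recursion on a suitable spanning tree. The tree and the circuits can be found in expected polynomial time. On an arbitrary connected graph of degeneracy $d$, our upper and lower bounds differ by a factor $O(\log(d+1))$.

## 1. Introduction

A basic task in quantum compilation is to realize a matrix $A\in \mathrm{GL}_n(\mathbb F_2)$ by a shallow circuit of CNOT gates. A constant number of such circuits, together with one-qubit gates, realize any Clifford operator [1]. The worst-case depth is $\Theta(n/\log n)$ when any two qubits may interact [8], and $\Theta(n)$ when the qubits lie on a line [9]. We confine the gates to the edges of an arbitrary connected graph and determine the depth whenever that graph is sparse.

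To see what can happen, take a processor made of $\sqrt n$ chains of $\sqrt n$ qubits, each attached at one end to a central qubit. Almost every qubit can be busy in every layer, and any permutation can be routed in $O(n)$ layers. Nevertheless, the worst-case depth turns out to be $\Theta(n^{3/2})$. A chain does useful work only while it keeps receiving new data, and the center feeds one chain at a time.

**Related Work.** Kutin, Moulton and Smithline [9] achieved depth $5n$ on a line. Goubault de Brugière and Martiel [4] extended their method to lines of small blocks. Recent work sharpens the bounds for lines, square lattices and complete graphs [14, 22, 23].

Much less is known for general graphs. Wu et al. [19] ask for the least size and depth under limited connectivity. They obtain $O(n^2/\log k)$ for both when the minimum degree is $k\geq 2$. Yuan and Zhang [21] compile arbitrary circuits with overhead proportional to the routing number, which together with [8] gives depth $O(n^2/\log n)$ on every connected graph. These results place the example above only between $\Omega(n)$ and $O(n^2/\log n)$. Laakkonen [10] minimizes the number of gates between the classes of a prescribed partition. Yuan, Allcock and Zhang [20] ask which graph properties govern depth, both for general unitaries and for special families. We answer this for CNOT and Clifford circuits on sparse graphs.

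**Counting layers does not give the depth.** The usual lower bound divides $n^2$ by the logarithm of the number of possible layers [8, 16]. In our example it gives $\Omega(n)$, because it overlooks the fact that most circuits inside a chain are redundant. Nor is a single bottleneck the whole story. A branch with a slow connection can stay busy by reusing data that it stores, and such branches can be nested. A construction that loses a constant factor at each level of nesting loses an unbounded factor overall.

**Techniques and Contributions.** We define the throughput $\rho(G)$ in Section 2. For a connected graph $G$ of degeneracy $d$, we prove that the worst-case depth lies between
$$\Omega\!\left(\frac{n^2}{\rho(G)\log(d+1)}\right)\qquad\text{and}\qquad O\!\left(\frac{n^2}{\rho(G)}\right).$$

Section 3 gives the lower bound. From the frequencies with which a circuit uses the edges, we build a spanning tree and a partition that compresses the circuit. The compression is in the spirit of Hong and Kung's input/output bounds [7]. Absorbing local gates into a normal form also underlies [10].

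Sections 4 and 5 give the upper bound. We divide a tree into nested regions and make each region produce linear forms at a steady rate. A region evens out the speeds of its parts by rotating variables through them and applying an erasure code. The losses are summable over all levels.

The constants are very large. For dense graphs, the factor $\log(d+1)$ between the two bounds remains.

## 2. Models and Definitions

Logarithms are base 2. Let $G=(V,E)$ be connected, with $n=|V|$ larger than a suitable constant. Its *degeneracy* $d$ is the largest minimum degree of a subgraph, so $G$ has an orientation with out-degrees at most $d$. Trees have $d=1$ and planar graphs have $d\le5$.

Each vertex carries one wire, and there are no ancillas or measurements. A *layer* applies gates to the edges of a matching. Let $D(G)$ be the least number of CNOT layers that suffices for every matrix in $\mathrm{GL}_n(\mathbb F_2)$. Define $D_{\rm Cl}(G)$ in the same way for Clifford operators, allowing all two-qubit Clifford gates and making one-qubit Clifford gates free. We use two known facts.

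**Property 1** ([2]). *Every permutation of the wires of an $n$-vertex tree is realized by $3n$ layers of swaps, and hence in CNOT depth $O(n)$.*

It follows that any set of CNOT gates on disjoint, arbitrary pairs of wires has depth $O(n)$. Indeed, repeatedly pairing a deepest leaf with a sibling, or with its parent if it has no sibling, gives $\lfloor n/2\rfloor$ disjoint pairs at distance at most two. Route the operands there, apply the gates one at a time, and route back.

**Property 2** ([1]). *Every Clifford operator is a product of $O(1)$ CNOT circuits and layers of one-qubit Clifford gates. Hence $D_{\rm Cl}(G)=O(D(G))$.*

In a rooted tree $T$, let $T_x$ be the vertex set of the subtree at $x$ and let $k_x$ be the number of children of $x$. For a function $a$ on vertices, $a(S)$ denotes its sum over $S$.

**Definition 3 (Throughput).** The throughput $\rho(T)$ is the maximum of $a(V)$ over all functions $a$ such that, for every $x$,
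$$0\le a(x)\le\log(1+k_x)\qquad\text{and}\qquad \sum_{c\text{ child of }x}\frac{a(T_c)}{|T_c|}\le1. \tag{1}$$
We let $\rho(G)$ be the maximum of $\rho(T)$ over the rooted spanning trees of $G$.

Throughput can be estimated from the leaves up. Suppose $r(c)$ is known for every child $c$ of $x$. Scan the children in nonincreasing order of $|T_c|$. *Keep* a child if the sum of $r(c)/|T_c|$ over the previously kept children is less than 1. Then put
$$r(x)=\log(1+k_x)+\sum_{c\text{ kept}}r(c).$$
Since $\log(1+k)\le k$, we have $r(x)<|T_x|$. The *greedy assignment* sets $a(x)=\log(1+k_x)$ if $x$ is reached from the root through kept children, and $a(x)=0$ otherwise.

**Lemma 4.** *If numbers $u_c\ge0$ sum to at most 1 over the children of $x$, then*
$$\sum_c\min\{r(c),u_c|T_c|\}\le\sum_{c\text{ kept}}r(c).\tag{2}$$
*Consequently $\rho(T)\le r(\mathrm{root})\le2\rho(T)$.*

*Proof.* Inequality (2) is clear if all children are kept. Otherwise let $s$ be the size of the last kept subtree. A kept child contributes at most $(1-s/|T_c|)r(c)+su_c$ to the left side, and any other child contributes at most $su_c$. Summing gives (2), since $\sum_{\rm kept}r(c)/|T_c|\ge1$.

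If $a$ satisfies (1), induction with $u_c=a(T_c)/|T_c|$ gives $a(T_x)\le r(x)$. Conversely, the greedy assignment has total $r(\mathrm{root})$, and its sums in (1) are at most 2. So half of it satisfies (1). ∎

## 3. Spanning Tree Construction and Analysis

A *fractional matching* is a function $w:E\to\mathbb R_{\ge0}$ with total at most 1 at every vertex. Let $w(\partial S)$ be the weight of the edges of $G$ leaving $S$.

### 3.1. Building the Tree

The following lemma is a weighted relative of Win's theorem on spanning trees in tough graphs [18].

**Lemma 5.** *Given a fractional matching $w$ and a root, we can find in polynomial time a spanning tree $T$ such that every vertex $x$ satisfies*
$$\sum_{c\text{ child of }x}\min\{1,w(\partial T_c)\}\le5.$$

*Proof.* By induction on $|U|$, we build such a tree on any connected set $U$ with $w(\partial U)\le1$ and any root $v_0\in U$. Boundaries are always taken in $G$. Let $F$ be a depth-first search tree of $G[U]$ from $v_0$, so that every edge of $G[U]$ joins a vertex to an ancestor. Call $c\ne v_0$ *saturated* if $w(\partial F_c)\ge1$.

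Form a network on $U$, a copy $z'$ of each $z\in U$, and a node $\infty$, with these arcs:

- an arc from each vertex to each of its children $c$ in $F$, with lower bound 1 if $c$ is saturated;
- an arc $v\to z'$ for each edge $vz$ of $G[U]$ with $z$ an ancestor of $v$;
- an arc $v\to\infty$ for each edge leaving $U$ at $v$;
- arcs $z'\to z$ and $\infty\to v_0$, each of capacity 1.

Put flow $w(\partial F_c)$ on the tree arc into $c$, and flow $w(e)$ on the arc for each edge $e$. This extends to a feasible circulation, so an integral circulation exists. Call an edge of $G$ a *link* if its arc of the second or third kind carries flow in the integral circulation. Each vertex is the upper end of at most one link. At most one link leaves $U$. By conservation, some link leaves $F_c$ whenever $c$ is saturated.

We grow a tree on a set $S$ that is closed under taking $F$-ancestors. Start with the $F$-path from $v_0$ to the link leaving $U$, or with $v_0$ alone if there is no such link. While some saturated $c\notin S$ has its $F$-parent in $S$, take a link $vz$ leaving $F_c$, with $v\in F_c$. Since $F_c\cap S=\emptyset$, this link does not leave $U$. Thus $z$ is a proper ancestor of $c$ and lies in $S$. Add the edge $zv$ and the $F$-path from $v$ up to $c$. In the resulting tree on $S$, every vertex has at most two children.

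Each component $Q$ of $G[U]-S$ is now a subtree of $F$ with $w(\partial Q)<1$. Regard $Q$ as a job of size $w(\partial Q)$ that may be assigned to any neighbor in $S$. Fractionally, give each $z\in S$ the weight of its edges to $Q$, and give the $F$-parent of $Q$ the weight of the edges from $Q$ to $V\setminus U$. Every vertex receives at most $1+w(\partial U)\le2$.

By the rounding theorem of Lenstra, Shmoys and Tardos [12], a fractional assignment can be made integral in polynomial time while adding at most the largest job size to each load. Attach each $Q$ by an edge to its assigned vertex, and recurse in $Q$ from the end of that edge. The sum at any vertex of $S$ is at most $2+3$. ∎

### 3.2. Cutting the Tree

A *labelled partition* $\mathcal P$ divides $V$ into classes $C$ of size at most $n/16$, each with a label $j_C\in\{1,\dots,n\}$. Define
$$\mathrm{cost}_w(\mathcal P)=\sum_{C\in\mathcal P}\Big((|C|+j_C)\,w(\partial C)+2^{-j_C}\Big).$$

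**Lemma 6.** *For $w$ and $T$ as in Lemma 5, we can find in polynomial time a labelled partition with $\mathrm{cost}_w(\mathcal P)=O(\rho(T))$.*

*Proof.* Put $u_c=1$ if $|T_c|>n/16$, and $u_c=\min\{1,w(\partial T_c)\}$ otherwise. These numbers sum to at most 21 over the children of any vertex. Define
$$p(x)=\log(1+k_x)+\sum_c\min\{p(c),u_c|T_c|\}.$$
By induction $p(x)\le|T_x|-1$, and by (2) also $p(x)\le21r(x)$.

Visit the root. For each child $c$ of a visited vertex $x$, make $T_c$ a class if $c$ is a leaf or $u_c|T_c|<p(c)$. Give that class the label $\lceil\log(1+k_x)\rceil$. Visit all other children. Each visited vertex becomes a singleton class with label 1.

Every class $T_c$ has size at most $n/16$ and satisfies $u_c=w(\partial T_c)$. A visited vertex $x$ and the classes hanging from it therefore cost $O(\log(1+k_x))$, plus the terms $u_c|T_c|$ of the classes that are not leaves. The total is $O(p(\mathrm{root}))=O(\rho(T))$. ∎

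### 3.3. Lower Bound

**Theorem 7.** *Given any root, we can find in polynomial time a spanning tree $T$ such that both $D(G)$ and $D_{\rm Cl}(G)$ are $\Omega\big(n^2/(\rho(T)\log(d+1))\big)$.*

*Proof.* Let $t$ be the least number of Clifford layers that suffices for every CNOT operator. Then $t\le\min\{D(G),D_{\rm Cl}(G)\}$, and $t$ is polynomial in $n$ by Gaussian elimination. Let $\gamma=\max_w\min_{\mathcal P}\mathrm{cost}_w(\mathcal P)$, where $w$ ranges over fractional matchings.

**Claim 8.** $t\gamma\log(d+1)=\Omega(n^2)$.

*Proof.* A Clifford circuit acts linearly on Pauli operators modulo phases, with two binary coordinates per qubit. Distinct CNOT operators have distinct actions. We encode the action of a circuit with $t$ layers.

Let $w(e)$ be the number of gates on $e$ divided by $t$. This is a fractional matching, so some $\mathcal P$ has cost at most $\gamma$. A *cross gate* joins two classes, and class $C$ meets $g_C=t\,w(\partial C)$ of them. Between consecutive cross gates meeting $C$, the gates inside $C$ multiply to one invertible $2|C|\times2|C|$ matrix $Y$.

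Suppose the next cross gate meets $C$ at $v$. Record the two rows of $Y$ and the two columns of $Y^{-1}$ indexed by $v$, using $8|C|$ bits. Let $Y_0$ be the lexicographically first invertible matrix with the same record. Then $YY_0^{-1}$ agrees with the identity in the rows and columns of $v$, so it commutes with the cross gate. Replace $Y$ by $Y_0$, and absorb $YY_0^{-1}$ into the next matrix of $C$. Doing this in time order leaves one arbitrary matrix per class, at the end. These take $\sum_C4|C|^2\le n^2/4$ bits.

The partition, the labels and the numbers $g_C$ take $O(n\log n)$ bits. By the binomial theorem, the multiset of layers in which cross gates meet $C$ takes at most
$$\log\binom{t+g_C}{g_C}\le j_Cg_C+2(t+g_C)2^{-j_C}$$
bits. For each end of a cross gate we also name its vertex in $C$. If that end is the tail in a fixed orientation of out-degree at most $d$, we name the head and the gate. This takes $O(|C|+\log(d+1))$ bits per end.

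The total is $n^2/4+O(n\log n)+O(t\gamma\log(d+1))$. Since $|\mathrm{GL}_n(\mathbb F_2)|>2^{n^2-2}$, the claim follows. ∎

Applied to a maximizing $w$, Lemmas 5 and 6 give a tree with $\rho(T)=\Omega(\gamma)$.

To find such a tree, run the ellipsoid method [5] on the polytope $\mathcal W$ of fractional matchings. At a center outside $\mathcal W$, cut with a violated constraint. At a center $w\in\mathcal W$, compute $T$ and $\mathcal P$, and retain the halfspace $\{w':\mathrm{cost}_{w'}(\mathcal P)\ge\mathrm{cost}_w(\mathcal P)\}$.

Let $w^*$ attain $\gamma$. Costs are affine and nonnegative on $\mathcal W$, so all costs are at least $\gamma/2$ on $(w^*+\mathcal W)/2$. This set has volume at least $(2n)^{-|E|}$, and it is retained as long as $\mathrm{cost}_w(\mathcal P)<\gamma/2$. Hence one of polynomially many iterations has $\mathrm{cost}_w(\mathcal P)\ge\gamma/2$. Return the computed tree with the largest $r(\mathrm{root})$. ∎

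## 4. Region Construction and Analysis

We now fix a rooted tree $T$ on $n$ vertices and prepare to achieve depth $O(n^2/\rho(T))$.

### 4.1. Wide Trees

In a *wide tree*, each vertex has $W$ one-bit *cells*, where $W$ is a constant. In a *step*, some internal vertices of the same depth parity each apply one CNOT or swap to cells belonging to themselves or their children. A *tick* is a fixed constant number of steps.

**Lemma 9.** *For every constant $W$ there is a wide tree $T'$ with $\Theta(n)$ vertices and $\rho(T')=\Omega(\rho(T))$. Its cells are distinct wires of $T$, and each of its steps has depth $O(1)$ on $T$.*

*Proof.* Call $v$ *big* if $|T_v|>W$, and *small* otherwise. At each big vertex $v$, while the remaining subtrees of its small children contain more than $3W$ vertices, remove a *bundle* of these subtrees with between $W$ and $2W$ vertices. Assign the remaining ones to $v$.

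Split the big vertices into downward paths, each ending at a vertex with no big child. Such an end has at least $W$ vertices assigned to it. Cut each path greedily into intervals containing between $W$ and $5W$ vertices, counting assigned vertices.

The intervals and bundles are the vertices of $T'$, with the inherited parent relation. Bundles are leaves. An interval together with any two of its children is a connected set of size $O(W)$. A gate can therefore be performed by $O(W)$ swaps and their reversal, and gates in the same step use disjoint sets.

Let $a$ attain $\rho(T)$. For an internal vertex $X$ of $T'$, let $a'(X)$ be the total of $a$ on $X$ and on its children that are leaves. Put $a'=0$ on leaves. By (1), the leaf children of $X$ contribute at most $25W^2$. If $X$ has $k'\ge1$ children, every $x\in X$ has $k_x\le5W+2Wk'$. Thus $a'(X)=O(\log(1+k'))$.

The subtree of $T'$ at a child of $X$ is a union of sets $T_c$ whose roots have parents in $X$. So the sum in (1) for $a'$ at $X$ is at most $25W^2$. A constant multiple of $a'$ therefore satisfies (1). ∎

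From now on $a$ is the greedy assignment of $T'$, and $a^*=\Omega(\rho(T))$ is its total. To every $x$ with $a(x)>0$, attach $k_x$ new leaves. We call this set of leaves the *engine* of $x$, and say that it has *work* $a(x)\geq 1$. Let $T^+$ be the resulting tree. The old children of $x$ can host the cells of its new leaves, so $T'$ simulates $T^+$ with twice as many cells per vertex.

Each vertex of $T^+$ has $\Lambda$ *variable cells* and $O(\Lambda)$ scratch cells. The absolute constant $\Lambda$ will be sufficiently large, and it determines $W$. From here through Section 5.3, implied constants do not depend on $\Lambda$.

For a union $J$ of engines and old vertices, let $a(J)$ be the work of its engines. Put $M(J)=\Lambda|J|$, and call $\lambda(J)=a(J)/M(J)$ its *density*. Then $\lambda(J)\le1/\Lambda$. If $a(J)>0$, then $M(J)\ge1/\lambda(J)$. For every old vertex $x$,
$$\sum_{c\text{ old child of }x}\lambda(T^+_c)\le2/\Lambda.\tag{3}$$

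### 4.2. Blocks

We build a hierarchy of vertex sets, called *blocks*, in which the children of a block partition it. Its root is $V(T^+)$. Its *terminal* blocks are the engines and the single old vertices. We use heavy paths [17]. We bisect paths and remove pendant pieces one at a time, a pattern found in tree contraction [15] and the Line-Leaf Tree [6]. Here the order is chosen to control density.

Among the old children of a vertex, call one with the largest subtree in $T^+$ *heavy* and the others *light*. The *items* of a maximal heavy path $H$ are the engines of its vertices and the subtrees of their light children.

Put $J_0=H$. Obtain $J_i$ from $J_{i-1}$ by adding the densest remaining item of size at most $|J_{i-1}|$. To see that one exists, take the lowest $x\in H$ with a remaining item. A light subtree at $x$ is no larger than the heavy subtree, which is already included. If only the engine remains, then all $k_x$ old children of $x$ are included.

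The last $J_i$ is the whole subtree at the top of $H$. We split it by the following rules, and treat light subtrees recursively.

**Leaf split.** If $|J_i|>4|H|$, its children are $J_{i-1}$ and the $i$th item.

**Line split.** A *segment* is a subpath of $H$ with $\ell$ vertices together with some of its items, having at most $4\ell$ vertices in all. The largest $J_i$ with $|J_i|\le4|H|$ is a segment. If $\ell=1$, the children of a nonterminal segment are its path vertex and its items.

If $\ell>1$, bisect the path. For a half with $\ell'$ vertices, consider its items in the segment that have size at most $\ell'$. Add them, densest first, until the size reaches $2\ell'$ or none remain. The children are the two resulting segments and all leftover items.

Nonterminal blocks are connected, and every light subtree is a block. The *top* of a nonterminal block is its highest vertex. The top of the engine of $x$ is $x$.

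**Lemma 10.** *A child of a block $J$ has density at most $12\lambda(J)$.*

*Proof.* It suffices to find a subset of $J$, of size at least $|J|/12$, that is at least as dense as the child.

In a leaf split, $|J_{i-1}|\ge|J_i|/2$. Let $q$ be the $i$th item, and let $j$ be least with $|J_j|\ge|q|$. Items $j+1,\dots,i$ are all at least as dense as $q$. Either $j=0$ and $|J_j|<|J_i|/4$, or $|J_j|\le2|J_{j-1}|<2|q|$. In both cases these items fill at least a third of $J_i$.

A line split with $\ell=1$ has $|J|\le4$. Otherwise each half has $\ell'\ge\ell/3\ge|J|/12$. This handles the two segments and the items larger than $\ell'$. Any other leftover item is no denser than the items added to its half, and those have total size at least $\ell'$. ∎

### 4.3. Regions

We select regions by a stopping-time rule of Calderón–Zygmund type. Let $K=2^{100}$. For a nonterminal block $I$ of density $\lambda>0$, let $\delta=\delta(I)$ be the largest power of $1/16$ with $\delta^{100}\le\lambda$. Thus $\lambda=\Theta(\delta^{100})$. Since $\delta\le\Lambda^{-1/100}$, we may assume that $\delta$ is below any required absolute constant.

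Descend the hierarchy from $I$. On each branch, stop at the first proper descendant $q$ for which one of the following holds:

1. $q$ is terminal;
2. $\lambda(q)\notin[\delta\lambda,\ \delta^{-3}\lambda]$;
3. $|q|\le\delta^7|I|$ and $\lambda(q)\notin[\lambda/K,\ K\lambda]$.

These blocks are the *parts* of $I$. They partition $I$, and by Lemma 10 they have density at most $12\delta^{-3}\lambda$. The root block is a *region*, and so is every nonterminal part of a region that has positive work.

**Lemma 11.** $\sum_{I\text{ region}}\delta(I)\,a(I)\le4\Lambda^{-1/100}a^*$.

*Proof.* Put $\Phi(I)=a(I)\lambda(I)^{1/100}$ for regions, and $\Phi(q)=2\Lambda^{-1/100}a(q)$ for engines. In a region $I$ of density $\lambda$, the parts of density below $\lambda/K$ have total work at most $a(I)/K$. Every other part $q$ is an engine or has density above $K\lambda$, so $\Phi(q)\ge2\lambda^{1/100}a(q)$.

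The potentials of the parts therefore sum to at least $\frac32\Phi(I)$. Summing over all regions gives $\frac12\sum_I\Phi(I)\le2\Lambda^{-1/100}a^*$. ∎

A region $I$ is *live* if $\sum_{I'\supseteq I}\delta(I')\le1$, where the sum is over regions. Otherwise it is *dead*. Two consequences follow.

- The values $\delta(I)$ of the live regions containing any given vertex sum to at most 1.
- The engines inside dead regions have total work at most $\sum_I\delta(I)a(I)$.

## 5. Operations

### 5.1. Move

A *trip* carries the content of a cell, called a *token*, to an empty (zero) cell. The token climbs to an internal vertex, its *apex*, and then descends. It crosses one edge per tick without pausing, and either leg may be empty. On arrival, it may take part in a CNOT with another cell at the same vertex.

Each trip has a *class* $\delta\le2^{-10}$, which is a power of $1/16$. We put $\tau(\delta)=\delta^{-101}$. We first write a nominal timetable and then remove collisions by initial delays, a standard device in packet routing [11].

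**Lemma 12.** *Suppose that, for every class $\delta$ and every interval of $\tau(\delta)$ ticks, the nominal timetable satisfies:*

1. *at most $\delta^2\tau(\delta)$ trips of class $\delta$ cross any edge in a given direction;*
2. *at most $\ell_\delta(x)\tau(\delta)$ trips of class $\delta$ reach $x$ as their apex, where $\sum_\delta\ell_\delta(x)\le1/10$ for each $x$.*

*Then each trip of class $\delta$ can be delayed by fewer than $\tau(\delta)$ ticks so that all trips can be executed on the wide tree.*

*Proof.* Choose the delays in order of increasing apex depth, breaking ties by increasing $\tau$. We maintain two conditions. Trips with the same apex reach it at different ticks. Trips of classes $\delta,\delta'$ cross a common directed edge at least $\min\{1/\delta,1/\delta'\}$ ticks apart.

Consider a new trip with apex $x$ and class $\delta$, and write $\tau=\tau(\delta)$. An earlier trip sharing a directed edge with it has its apex at or above $x$. The two trips therefore also share an edge at $x$, with the same time difference. So we need only check the at most two edges of the new trip at $x$.

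Fix one of these edges. For a class $\delta'\ge\delta$, the relevant earlier trips have nominal times in an interval of length $3\tau$. There are at most $3\delta'^2\tau$ of them, and each forbids at most $2/\delta'$ delays. Summed over $\delta'$, they forbid fewer than $\tau/100$ delays. Earlier trips of classes below $\delta$ are at least $16/\delta$ ticks apart from one another. They forbid at most $\tau/8+3/\delta$ delays. The two edges together forbid fewer than $\tau/3$.

Earlier trips with apex $x$ have $\tau(\delta')\le\tau$, and forbid at most $2\tau\sum_{\delta'}\ell_{\delta'}(x)\le\tau/5$ further delays. Some delay remains.

At any tick, a vertex now holds at most three travelling tokens: one at its apex, one climbing and one descending. Swaps into $O(1)$ empty transit cells move them. Each internal vertex performs $O(1)$ gates per tick, including those for tokens that start or finish at its leaf children. ∎

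### 5.2. Evaluate in an Engine

**Definition 13 (Machine).** A machine for a block $J$ has a *period* of $P$ ticks and a *yield* $B$. It starts with arbitrary values in the variable cells of $J$ and zeros in its scratch cells. Given any lists $F_1,\dots,F_m$, each of $B$ linear forms in these values, it performs a *run* of $m+4$ periods with the following properties.

- Throughout periods $i+1$ and $i+2$, the values of $F_i$ occupy *display cells* in $J$. There are three banks of display cells, used cyclically.
- Each display cell has a *landing cell* at the same vertex. The machine leaves it empty and untouched while the value is displayed.
- At the end of the run, every cell is restored.

The machine *achieves rate* $u$ if $B\ge uP$.

In period $i$, our machines add to bank $i\bmod3$ the difference between $F_i$ and the previous contents of that bank. They take $F_i=0$ for $i>m$. Engines do this by the grouping method of Lupanov [13], which is also used in [16].

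**Lemma 14.** *Let $q$ be the engine of $x$. If $P\ge M(q)$ and $\lambda(q)P=O(M(q))$, then $q$ has a machine of period $P$ and rate $\lambda(q)$. It uses $O(M(q))$ private scratch cells, and $O(1)$ gates per tick, all performed by $x$.*

*Proof.* Let $s=\lceil\frac12\log M(q)\rceil\ge a(q)/2$. To add $s$ forms to $s$ display cells, use an empty bucket cell for each vector in $\mathbb F_2^s$. Add each variable to the bucket named by its $s$ coefficients. Add each bucket to the display cells marked by its name. Then repeat the first step to empty the buckets.

This takes $2M(q)+s2^s=O(M(q))$ gates. Thus $\lceil\lambda(q)P\rceil$ forms take $O(M(q)+a(q)P/s)=O(P)$ gates. ∎

### 5.3. Evaluate in a Region

We construct machines from the bottom up, with rates $u(q)\le\lambda(q)$. Engines have $u(q)=\lambda(q)$. Dead regions and parts without work have $u(q)=0$. No machine is needed for a block of rate zero.

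Fix a live region $I$, with parameters $M,\lambda,\delta$ and $\tau=\delta^{-101}$. Recall that $M=\Omega(\delta^{-100})$. Set
$$P=\delta^{-75}M,\qquad N=\delta^{-4},\qquad b=\left\lfloor\frac{(1-\delta)P}{N\tau}\right\rfloor=\Theta(\delta^{30}M).$$
The period of $I$ is $P$. A part $q$ that is an engine is given the period $P_q=4M(q)+\tau/\delta$. Lemma 14 applies because $\lambda(q)\tau/\delta=O(\delta^{-5})$ and $M(q)\ge1/\lambda(q)=\Omega(\delta^{-97})$.

For each part, put $h_q=\lfloor(1-\delta)u(q)\tau\rfloor$ if $\lambda(q)\ge\delta\lambda$, and $h_q=0$ otherwise. A part is *used* if $h_q\ge1$. Let $g=\max_qh_q=O(\delta^{-4})$ and $\kappa=\sum_qh_qM(q)/M$. Since $1/\tau\le\delta\lambda$,
$$\sum_qu(q)M(q)-3\delta\,a(I)\ \le\ \frac{\kappa M}{\tau}\ \le\ a(I).\tag{4}$$

The period $P_q$ of a used part satisfies
$$\max\{\tau/\delta,\ 2|q|+3\tau\}\le P_q=O(\delta^{21/4}P).\tag{5}$$
For engines this is immediate. For regions, $P_q=\Theta(M(q)\lambda(q)^{-3/4})$. This is at least $4|q|$ and is $\Omega(\lambda(q)^{-7/4})=\Omega(\delta^{-169})$, which gives the lower bound. For the upper bound there are two cases. Under stopping rule 2, we have $\lambda(q)>\delta^{-3}\lambda$, and hence $M(q)<\delta^3M$. Under rule 3, we have $M(q)\le\delta^7M$ and $\lambda(q)\ge\delta\lambda$.

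A period consists of $N$ *rounds*, numbered from 0. Each round performs Collect and then Rotate, and the last round is followed by Decode. All trips of $I$ have class $\delta$ and stay inside $I$. After each phase, we wait for its last nominal arrival and then for $\tau$ more ticks.

#### 5.3.1. Rotate

Number the variable cells of $I$ from $0$ to $M-1$, in nonincreasing order of the value $h_q$ of their part. In round $t$, variable $i$ occupies cell $(i+\lfloor tM/N\rfloor)\bmod M$. After $N$ rotations, every variable is back in place.

Each variable cell has a spare cell at the same vertex. A rotation first moves all variables to the spares of their destinations, and then moves them to the destinations themselves. These trips use the top of $I$ as their apex and pass it $\delta^{-50}$ ticks apart. The parts are idle meanwhile. A rotation takes $O(\delta^{-50}M)$ ticks.

For $1\le h\le g$, say that a variable is *available* at $(t,h)$ if, in round $t$, it lies in a part with $h_q\ge h$. The cells of these parts form an interval of some length $m_h$, and $\sum_hm_h=\kappa M$. Each variable enters that interval in at least $\lfloor m_hN/M\rfloor$ rounds. It is therefore available at no fewer than $\kappa N-g$ pairs.

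The variables available at one pair form a cyclic interval. So the variables have at most $2Ng$ distinct sets of available pairs. If $g=0$, put $u(I)=0$. Otherwise let
$$s=\lfloor\kappa N\rfloor-g-\lceil\log(4Ng)\rceil=(\kappa-O(1))N.$$
If $s\le0$, again put $u(I)=0$.

For $s>0$, choose a random binary matrix $R$ with $s$ rows and one column for each pair $(t,h)$. The columns indexed by a given set of available pairs have rank below $s$ with probability at most $1/(4Ng)$. With probability at least $1/2$, all these sets have rank $s$. Fix such an $R$. Solving for one variable at a time gives the following property.

$(*)$ *Every vector of $s$ linear forms equals $R\varphi$ for some vector $\varphi$ whose entry $\varphi_{t,h}$ involves only variables available at $(t,h)$.*

#### 5.3.2. Collect

The region has *raw cells* $z_{t,h,j}$ for $1\le j\le b$. Cell $z_{t,h,j}$ holds a form in the variables available at $(t,h)$. Round $t$ replaces it by any other such form that we choose.

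All used parts begin a run, and we wait $\max_qP_q$ ticks. For each $h$, the tokens $z_{t,h,1},\dots,z_{t,h,b}$ then pass the top of $I$, at intervals of $\tau$ ticks. Each visits the parts with $h_q\ge h$, in preorder of their tops, and returns home through the top of $I$. We call this route *tour $h$*.

A trip from one part to the next has the lowest common ancestor of their tops as its apex. On visiting $q$, a token descends from the top of $q$ to a landing cell, and the displayed value is added to it. It nominally returns to the top of $q$ exactly $2|q|+2\tau$ ticks after passing it on the way down. So delays below $\tau$ cannot reorder its trips.

A token that nominally passes the top of $q$ downward during period $i+1$ of $q$ is given its own entry of $q$'s list $F_i$. By (5), there are at most $h_q(P_q/\tau+1)\le u(q)P_q$ such tokens. Also by (5), they all leave their landing cells by the end of period $i+2$, even when delayed. The entries are arbitrary forms in the variables currently in $q$. Hence each token can receive any form in its available variables.

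The phase ends when all tokens are home and all runs have finished. Each used part has work at least 1, so there are at most $\lambda M$ used parts. A tour therefore takes $O(M+\lambda M\tau)=O(M/\delta)$ ticks. By (5), Collect takes $b\tau+O(\delta^{21/4}P)$ ticks.

#### 5.3.3. Decode

Each display bank has $b$ groups of $s$ cells. To group $j$ of the current bank we add $R(z_{t,h,j})_{t,h}$. By $(*)$, the raw forms can be chosen to make this any desired increment.

We process the $O(\delta^{-16})$ nonzero entries of $R$ one at a time. For each entry, $b$ raw tokens travel to the appropriate landing cells and are added to the display cells. In a second phase they return. These trips pass the top of $I$ as their apex, $\delta^{-50}$ ticks apart. The total time is
$$O(\delta^{-16})\cdot O(\delta^{-50}b+M+\tau)=O(\delta^{-36}M).$$

Periods $m+1,m+2,m+3$ clear the display banks. In period $m+4$ we choose all raw forms to be zero. Every cell is then restored.

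**Lemma 15.** *These phases fit into $P$ ticks. The resulting rate satisfies $u(I)\le\lambda$ and*
$$u(I)M\ge\sum_qu(q)M(q)-O(\delta\,a(I)).$$

*Proof.* The time used is at most
$$N\big(b\tau+O(\delta^{21/4}P)+O(\delta^{-50}M)\big)+O(\delta^{-36}M)\le(1-\delta)P+O(\delta^{5/4}P)\le P.$$
When $s>0$, the rate is $u(I)=sb/P$. It is at most $\kappa/\tau$ and at least $(1-2\delta)(\kappa-O(1))/\tau$, so (4) gives both claims. In the cases where we put $u(I)=0$, we have $\kappa=O(1)$, and (4) again suffices. ∎

It remains to check that nested machines can run at the same time.

**Lemma 16.** *The root machine uses $O(\Lambda)$ cells per vertex, and its nominal timetable, including all nested runs, satisfies Lemma 12.*

*Proof.* **Cells.** A live region needs at most $4Ngb\le\delta M$ pairs of cells for its raw, display and landing cells. Give each vertex $\Lambda$ pairs. The live regions contained in $I$, including $I$, together need at most $M(I)$ pairs, because their values of $\delta$ sum to at most 1 at each vertex. So private pairs can be allocated inside each region from the bottom up. Spare cells can be shared, since all machines inside a rotating region are idle.

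**Edges.** Fix a live region $I$, a directed edge and an interval of $\tau$ ticks. Rotate and Decode contribute $O(\delta^{50}\tau)$ crossings. A tour can use the edge in three ways: to reach or leave a raw cell, between tops, or within a part. For each way, the nominal crossing times of different tokens are at least $\tau$ apart. So Collect contributes $O(g)=O(\delta^{50}\tau)$ crossings. At most $1/\delta$ live regions with $\delta(I)=\delta$ contain the edge. Condition 1 follows.

**Apexes.** Fix $x\in I$. A token on tour $h$ has apex $x$ at most $3+\nu_h$ times, where $\nu_h$ counts the children $c$ of $x$ for which $T_c^+$ contains the top of a part on that tour.

If such a child is light, then $T_c^+$ is a block properly contained in $I$, and it contains a part of $I$. For each light child $c$, this happens for at most one region, namely the smallest one that properly contains $T_c^+$.

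There is one heavy child, and there are at most $\delta^{-7}$ such light children with $|T_c^+|>\delta^7|I|$. These children and the additive 3 contribute $O(g\delta^{-7})$ apex visits per interval. Together with Rotate and Decode, this is $O(\delta^{50}\tau)$.

Let $c$ be any other such child, and let $q\subseteq T_c^+$ be a used part. Either $q=T_c^+$, or the descent defining the parts passed both $T_c^+$ and the parent block of $q$. In the latter case, both have density in $[\lambda/K,K\lambda]$ by rule 3. Lemma 10 gives $\lambda(q)\le12K^2\lambda(T_c^+)$ in either case. Thus $c$ is counted in at most $12K^2\lambda(T_c^+)\tau$ tours.

Summing over regions and using (3), we may take
$$\sum_\delta\ell_\delta(x)\le\sum_{\text{live }I\ni x}O(\delta(I)^{50})+\frac{24K^2}{\Lambda}.$$
This is at most $1/10$ for large $\Lambda$. ∎

### 5.4. Synthesize

**Theorem 17.** *On any rooted tree $T$ with $n$ vertices, every matrix in $\mathrm{GL}_n(\mathbb F_2)$ has an ancilla-free CNOT circuit of depth $O(n^2/\rho(T))$. The circuit can be found in expected polynomial time.*

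*Proof.* Let $M,\lambda,P,B,u$ be the parameters of the root machine. Sum Lemma 15 over the live regions and account for the dead ones. By Lemma 11,
$$uM\ge a^*-O\Big(\sum_I\delta(I)a(I)\Big)\ge a^*/2$$
for large $\Lambda$. Now fix $\Lambda$, and write $Z=n^2/\rho(T)\ge n$. Then $u=\Omega(\rho(T)/n)$, and $\Omega(n)\le P=O(M/\lambda)=O(Z)$.

We first implement a *block addition* $y\leftarrow y+Ax'$, for an arbitrary square matrix $A$ of order $m=|T'|=\Theta(n)$. Reserve two more cells at each vertex of $T'$ for $x'$ and $y$. Let $x$ consist of $m$ variable cells.

Run the root machine on $\lceil m/B\rceil$ lists containing the entries of $Ax$. Once per period, suspend the whole run and add a newly displayed list to the corresponding cells of $y$. Each interruption has depth $O(n)=O(P)$, by the remark after Property 1. The total depth is $O(m/u+P)=O(Z)$.

The scratch cells are really data wires and need not be zero. We remove their effect by the usual cancellation for borrowed bits [3]. Follow the circuit by the inverse of the uninterrupted run. All gates are linear, and $y$ never affects another cell. So the result adds $Ax+A'z$ to $y$ and restores everything else, where $z$ is the initial content of the machine's other cells and $A'$ is a fixed matrix. Apply this circuit, add $x'$ to $x$, apply it again, and add $x'$ to $x$ again. The net effect is $y\leftarrow y+Ax'$.

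A block addition between any two disjoint sets of wires splits into $O(1)$ such additions and permutations. It therefore has depth $O(Z)$.

Divide the wires into three groups of size at most $n/2$. Block Gaussian elimination reduces any invertible matrix to block diagonal form with $O(1)$ permutations and block additions. Write a diagonal block as $QFQ^{-1}$, with $F$ in rational canonical form. An invertible companion matrix over $\mathbb F_2$ is a cyclic shift followed by additions from one wire. So $F$ is one permutation followed by one block addition.

Borrow as many other wires as the block has. The three additions
$$y\leftarrow y+Qx,\qquad x\leftarrow x+Q^{-1}y,\qquad y\leftarrow y+Qx,$$
followed by an exchange of $x$ and $y$, implement $Q\oplus Q^{-1}$. This is Whitehead's identity. Finally,
$$QFQ^{-1}\oplus \mathrm{Id}=(Q\oplus Q^{-1})(F\oplus \mathrm{Id})(Q^{-1}\oplus Q).$$
The whole matrix thus has depth $O(Z)$.

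The timetable has polynomial length, and the required forms are found from the top down by linear algebra. The only random choices are the matrices $R$. Each succeeds with probability at least $1/2$ and can be checked in polynomial time. ∎

Theorems 7 and 17, together with Property 2, give our main result.

**Corollary 18.** *For every connected graph $G$ of degeneracy $d$, both $D(G)$ and $D_{\rm Cl}(G)$ are $O(n^2/\rho(G))$ and $\Omega\big(n^2/(\rho(G)\log(d+1))\big)$. For bounded $d$, both are $\Theta(n^2/\rho(G))$, and circuits of this depth can be found in expected polynomial time. For a tree, both are $\Theta(n^2/r(\mathrm{root}))$, for any choice of root.*

## 6. Results for Particular Architectures

The following bounds apply to both CNOT and Clifford circuits.

**Spiders.** Join $k$ paths of $L$ vertices each to a common root. A leg has $r=L-1$, and at most two legs are kept when $L\ge2$. The depth is therefore
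$$\Theta\!\left(\frac{n^2}{L+\log k}\right).$$
Taking $k=L$ gives the example from the introduction. Taking $L=2$ gives a tree that has a matching covering all but one vertex, yet needs depth $\Theta(n^2/\log n)$, as much as a star. Varying $L$ gives depth $\Theta(n^\alpha)$ for every $1\le\alpha<2$.

**Bounded branching.** If a spanning tree has at most $\Delta$ children per vertex, then $a(x)=k_x/\Delta$ satisfies (1), so the depth is $O(\Delta n)$. In a complete $\Delta$-ary tree of height at least two,
$$r(\mathrm{root})\le\log(1+\Delta)+2n/\Delta=O(n/\Delta).$$
Its depth is therefore $\Theta(\Delta n)$.

**Complete graphs.** Here $\rho(K_n)=\Theta(n)$, while the depth is $\Theta(n/\log n)$ [8]. So the factor $\log(d+1)$ cannot be deleted from the lower bound. A constant-factor characterization for all dense graphs needs a finer parameter, and we leave it open.

## References

1. S. Aaronson and D. Gottesman. Improved simulation of stabilizer circuits. *Phys. Rev. A* 70, 2004.
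2. N. Alon, F. R. K. Chung and R. L. Graham. Routing permutations on graphs via matchings. *SIAM J. Discrete Math.* 7, 1994.
3. A. Barenco et al. Elementary gates for quantum computation. *Phys. Rev. A* 52, 1995.
4. T. Goubault de Brugière and S. Martiel. Shallower CNOT circuits on realistic quantum hardware. arXiv:2303.07302.
5. M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
6. B. Heeringa, M. C. Iordan and L. Theran. Searching in dynamic tree-like partial orders. arXiv:1010.1316.
7. J.-W. Hong and H. T. Kung. I/O complexity: the red-blue pebble game. *STOC*, 1981.
8. J. Jiang, X. Sun, S.-H. Teng, B. Wu, K. Wu and J. Zhang. Optimal space-depth trade-off of CNOT circuits in quantum logic synthesis. *SODA*, 2020.
9. S. A. Kutin, D. P. Moulton and L. M. Smithline. Computation at a distance. arXiv:quant-ph/0701194.
10. T. Laakkonen. Clifford circuit synthesis for distributed quantum architectures with arbitrary network topology. arXiv:2608.13543.
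11. F. T. Leighton, B. M. Maggs and S. B. Rao. Packet routing and job-shop scheduling in O(congestion + dilation) steps. *Combinatorica* 14, 1994.
12. J. K. Lenstra, D. B. Shmoys and É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Math. Programming* 46, 1990.
13. O. B. Lupanov. On rectifier and switching-and-rectifier schemes. *Dokl. Akad. Nauk SSSR* 111, 1956.
14. D. Maslov. Shallow Clifford circuits on square lattices. arXiv:2611.19671.
15. G. L. Miller and J. H. Reif. Parallel tree contraction and its application. *FOCS*, 1985.
16. K. N. Patel, I. L. Markov and J. P. Hayes. Efficient synthesis of linear reversible circuits. arXiv:quant-ph/0302002.
17. D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *J. Comput. System Sci.* 26, 1983.
18. S. Win. On a connection between the existence of k-trees and the toughness of a graph. *Graphs Combin.* 5, 1989.
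19. B. Wu, X. He, S. Yang, L. Shou, G. Tian, J. Zhang and X. Sun. Optimization of CNOT circuits on limited connectivity architecture. arXiv:1910.14478.
20. P. Yuan, J. Allcock and S. Zhang. Does qubit connectivity impact quantum circuit complexity? arXiv:2211.05413.
21. P. Yuan and S. Zhang. Full characterization of the depth overhead for quantum circuit compilation with arbitrary qubit connectivity constraint. *Quantum* 9:1757, 2025.
22. The worst-case depth of Clifford circuits is asymptotically $4n/\log_2 n$. arXiv:2612.11583.
23. Shallow Cliffords and stabilizer states on the line. arXiv:2612.39560.
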